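\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{conj}{Conjecture}

\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title{A short proof of a bound on the inducibility of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Kr\'al', Norin and Volec showed that, for $k\ge 5$,
the number of induced $k$-cycles in a graph with $n$ vertices does not exceed $2n^k/k^k$.
We give a simpler proof, which uses the AM-GM inequality once and
replaces their case analysis by a count of the edges of a cycle
that meet the neighborhood of a vertex.
\end{abstract}

\section{Introduction}
\label{s:intro}

How many induced copies of a fixed graph can a large graph contain?
Pippenger and Golumbic~\cite{PipGol75} raised this question in 1975.
For a graph $H$ with $k$ vertices, let $i(H,n)$ be the largest possible proportion
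of the $k$-element vertex sets of an $n$-vertex graph that induce a copy of $H$.
This proportion does not increase with $n$, and
its limit $\ind(H)$ is called the \emph{inducibility} of $H$.
Iterated blow-ups of $H$ give $\ind(H)\ge k!/(k^k-k)$,
and they are expected to be optimal for cycles.

\begin{conj}[Pippenger and Golumbic~\cite{PipGol75}]
\label{conj:main}
If $k\ge 5$, then $\ind(C_k)=\frac{k!}{k^k-k}$.
\end{conj}

Balogh, Hu, Lidick\'y and Pfender~\cite{BHLP16} settled the case $k=5$ using flag algebras, and
two recent preprints~\cite{LongCycles,LongPaths} announce proofs for all sufficiently large~$k$.
For arbitrary $k$, Pippenger and Golumbic~\cite{PipGol75} obtained $\ind(C_k)\le 2e\cdot k!/k^k$.
Hefetz and Tyomkyn~\cite{HefTyo18} lowered the constant from $2e$ to $128e/81$, and
Pfender and Phillips lowered it to $e$ (see~\cite{KNV19}).
Kr\'al', Norin and Volec then reached the constant $2$ with the following theorem,
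of which we give a new proof.

\begin{thm}[Kr\'al', Norin and Volec~\cite{KNV19}]
\label{t:main}
If $k\ge 5$ and $G$ is a graph with $n$ vertices,
then the number of induced $k$-cycles in $G$ is at most $2n^k/k^k$.
\end{thm}

Our proof uses no earlier result, but it does borrow ideas.
Growing a cycle from disjoint sets of candidates goes back to~\cite{PipGol75}.
From~\cite{KNV19} we take the idea of weighting a labeled cycle by the probability of generating it,
together with halving two factors of the weight and
summing over the labelings of a cycle vertex by vertex.

The simplification is in the lower bound on the total weight of a cycle,
which is the main part of the proof in~\cite{KNV19}.
There, the weights of $k$ labelings are multiplied together and
the AM-GM inequality is applied twice, the second time to $k(k-1)$ numbers.
Two rounds of case analysis then bound the contribution of a vertex to these numbers.
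We treat each labeling separately, generate it in its natural cyclic order, and
insert one extra term into the AM-GM inequality.
This gives a lower bound on the weight that is \emph{linear} in just two quantities:
the size of the neighborhood of the first edge and the number of choices for the last vertex.
Summing the bound over all labelings amounts to counting edges of the cycle.

\section{Proof of Theorem~\ref{t:main}}

Write $N(v)$ for the set of neighbors of a vertex $v$ in $G$.
A \emph{tour} is a sequence $(v_1,\ldots,v_k)$ that lists the vertices of
an induced $k$-cycle of $G$ in cyclic order, so each induced $k$-cycle has $2k$ tours.
We try to generate a tour by the following uniformly random choices,
giving up if we ever have to choose from an empty set.
\begin{itemize}
\item Choose $v_1$ from $V(G)$.
\item For $i=1,\ldots,k-2$, choose $v_{i+1}$ from $A_i=N(v_i)\setminus\bigcup_{j<i}N(v_j)$.
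\item Choose $v_k$ from the set $B$ of all $x$ such that $(v_1,\ldots,v_{k-1},x)$ is a tour.
\end{itemize}
Since induced cycles have no chords, every tour $D$ is a possible outcome.
It determines the sets $A_i$ and $B$, whose sizes we denote by $a_i$ and $b$,
and it is generated with probability
\[w(D)=\frac{1}{n\,a_1\cdots a_{k-2}\,b}\,.\]
We say that the vertices of $B$ \emph{close} the tour $D$.

Fix an induced $k$-cycle $C$.
As the probabilities of all tours in $G$ add up to at most $1$, it suffices to prove that
\begin{equation}
\sum_D w(D)\ge\frac{k^k}{2n^k}\,,
\label{e:goal}
\end{equation}
where, here and below, $D$ ranges over the $2k$ tours of $C$.

Let $m$ be the number of vertices of $G$ that have a neighbor on $C$,
including the vertices of $C$ itself.
For a tour $D=(v_1,\ldots,v_k)$ of $C$, put
\[r(D)=\frac{a_1+a_2}{2}-b=\frac{|N(v_1)\cup N(v_2)|}{2}-b\,.\]
The $k$ numbers
\[\frac{a_1}{2},\ \frac{a_2}{2},\ a_3,\ \ldots,\ a_{k-2},\ b,\ r(D)\]
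have product $r(D)/(4n\,w(D))$ and
sum $a_1+\cdots+a_{k-2}=|N(v_1)\cup\cdots\cup N(v_{k-2})|\le m$.
Their product is therefore at most $(m/k)^k$:
this is the AM-GM inequality if $r(D)\ge 0$, and the product is negative otherwise.
Thus
\begin{equation}
w(D)\ge\frac{k^k}{4nm^k}\,r(D)\,.
\label{e:linear}
\end{equation}

It remains to add up the numbers $r(D)$.
For a vertex $x$ of $G$, let $e(x)$ be the number of edges of $C$ with at least one end in $N(x)$,
and let $c(x)$ be the number of tours of $C$ that $x$ closes.
Every edge of $C$ is the first edge $v_1v_2$ of exactly two tours, so
\begin{equation}
\sum_D r(D)=\sum_{x}\bigl(e(x)-c(x)\bigr)\,,
\label{e:count}
\end{equation}
where $x$ ranges over the $m$ vertices with a neighbor on $C$
(both $e$ and $c$ vanish elsewhere).

Each term on the right side of \eqref{e:count} is at least $2$.
This is clear if $c(x)=0$, because a neighbor of $x$ on $C$ lies in two edges of $C$.
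If $x$ closes a tour $(v_1,\ldots,v_k)$ of $C$,
then its neighbors on $C$ are $v_1$, $v_{k-1}$ and possibly $v_k$, and so $e(x)=4$.
Moreover, $x$ determines $v_k$:
the only two non-adjacent neighbors of $x$ on $C$ are $v_1$ and $v_{k-1}$,
and $v_k$ is their only common neighbor on $C$ since $k\ge 5$.
Only two tours of $C$ end with $v_k$, and hence $c(x)\le 2$.

Combining \eqref{e:linear} and \eqref{e:count}, we obtain
\[\sum_D w(D)\ge\frac{k^k}{4nm^k}\cdot 2m=\frac{k^k}{2nm^{k-1}}\ge\frac{k^k}{2n^k}\,.\]
This is \eqref{e:goal}, and Theorem~\ref{t:main} is proved.\qed

\begin{thebibliography}{9}

\bibitem{BHLP16}
J.~Balogh, P.~Hu, B.~Lidick\'y and F.~Pfender:
\emph{Maximum density of induced 5-cycle is achieved by an iterated blow-up of 5-cycle},
European J. Combin. \textbf{52} (2016), 47--58.

\bibitem{HefTyo18}
D.~Hefetz and M.~Tyomkyn:
\emph{On the inducibility of cycles},
J. Combin. Theory Ser.~B \textbf{133} (2018), 243--258.

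\bibitem{KNV19}
D.~Kr\'al', S.~Norin and J.~Volec:
\emph{A bound on the inducibility of cycles},
J. Combin. Theory Ser.~A \textbf{161} (2019), 359--363.

\bibitem{PipGol75}
N.~Pippenger and M.~C.~Golumbic:
\emph{The inducibility of graphs},
J. Combin. Theory Ser.~B \textbf{19} (1975), 189--203.

\bibitem{LongCycles}
\emph{The inducibility of long cycles},
preprint, arXiv:2612.32993 (2026).

\bibitem{LongPaths}
\emph{The inducibility of long paths and cycles},
preprint, arXiv:2612.35147 (2026).

\end{thebibliography}

\end{document}
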